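\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{Simple flops and fiber products}
\author{Claude}
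\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X \to W \leftarrow Y$ be a flop of smooth projective varieties over $\CC$.
Kawamata conjectured that $X$ and $Y$ have equivalent derived categories, and
proposed the structure sheaf of $X \times_W Y$ as the kernel.
We settle this proposal for all simple flops, i.e., those resolved by one
smooth blowing-up on each side.
The fiber product gives an equivalence exactly for the standard, Mukai and
Abuaf types, and no other subscheme supported on it ever does.
This answers a question of Hara.
\end{abstract}

\section{Introduction}

We work over $\CC$, and write $D(X)$ for the bounded derived category of
coherent sheaves on $X$.
A closed subscheme $\Gamma$ of a product $X \times Y$ of smooth projective
varieties defines an integral functor $\Phi^{\Gamma}: D(X) \to D(Y)$ with
kernel $\cO_{\Gamma}$.
Our starting point is the following conjecture:

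\begin{Conj}[\cite{BO}, {\cite[Conjecture~5.1]{K1}}]\label{conj}
If $X \to W \leftarrow Y$ is a flop of smooth projective varieties, then
$D(X)$ and $D(Y)$ are equivalent.
\end{Conj}

Kawamata suggested in \cite[\S 5]{K1} that $\Phi^{X \times_W Y}$ might be the
required equivalence.
This is true for standard flops (\cite{BO}), for $3$-folds
(\cite{B2}, \cite{Ch}), for Mukai flops (\cite{K1}, \cite{N1}), and for the
local models of the Grassmannian flops (\cite{BCFMV}) and of the Abuaf flop
(\cite{H1}).
Namikawa \cite{N2} found that it is false for the stratified Mukai flop
attached to $\mathrm{Gr}(2,4)$, whose exceptional locus is singular.
Another kernel was then constructed for that flop (\cite{K2}, see also
\cite{Ca}).

We consider the flops which have no such stratification:

\begin{Defn}[\cite{L}, \cite{Ka}]\label{simple}
A birational map $X \dashrightarrow Y$ of smooth projective varieties, not an
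isomorphism, is a {\it simple $K$-equivalence} if it is resolved by
blowing-ups $f: Z \to X$ and $g: Z \to Y$ with smooth connected centers $S$
and $S'$ such that $f^*K_X \sim g^*K_Y$.
By \cite[Theorem~0.2]{Ka}, the centers are smooth families of Fano manifolds
$S \to B \leftarrow S'$ over a common smooth base.
We speak of a {\it simple flop} $X \to W \leftarrow Y$ if $W$ is a normal
projective variety and the two morphisms contract exactly the fibers of these
families.
\end{Defn}

Kanemitsu \cite{Ka} found eight types of simple $K$-equivalences, five of which
are infinite series, and Rampazzo and Zhang \cite{RZ} proved that there are no
others (Theorem~\ref{list}).
The standard, Mukai and Abuaf flops are those of types
$A_{r-1} \times A_{r-1}$, $A^M_r$ and $C_2$.
Hara \cite{H2} observed that these are the only types for which an explicit
kernel is known, that it is the fiber product each time, and asked whether the
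same holds for the other types.
We give a complete answer:

\begin{Thm}[$=$ Theorem~\ref{main'}]\label{main}
Let $X \to W \leftarrow Y$ be a simple flop, and let $\Gamma$ be a closed
subscheme of $X \times Y$ whose support is contained in $X \times_W Y$.
Then $\Phi^{\Gamma}$ is an equivalence if and only if both of the following
hold:

(1) $\Gamma = X \times_W Y$.

(2) The flop is of standard, Mukai or Abuaf type.
\end{Thm}

The subscheme $\Gamma$ is allowed to be reducible or non-reduced.
Thus Kawamata's candidate is the only possible one, and where it fails, it
cannot be repaired by removing a component, adding a smaller one, or changing
the scheme structure.
The necessity of (1) contains the result of \cite[Proposition~5.12]{K1} and
\cite{N1} that the graph of a Mukai flop is not the kernel of an equivalence.

\begin{Cor}[$=$ Corollary~\ref{dim'}]\label{dim}
The functor $\Phi^{X \times_W Y}$ is an equivalence for every simple flop of
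dimension at most $6$.
In every dimension at least $7$, there is a simple flop with
$D(X) \cong D(Y)$ for which no subscheme supported on $X \times_W Y$ gives an
equivalence.
\end{Cor}

These results concern the form of the equivalence.
They neither prove nor disprove Conjecture~\ref{conj}, which is known for
simple flops of dimension at most $15$ (\cite[Theorem~D]{RZ}).

We recall the classification in \S 2, and reduce the problem to a graded local
model in \S 3.
If the centers have codimension $r$, then the complex of homomorphisms between
the images of two points has weights at most $r$, and its parts of positive
weight must vanish.
The part of weight $r$ yields (1) in \S 4, and that of weight $r-1$ yields (2)
in \S 5.


\section{Roofs}

Projective bundles parametrize quotients.
We omit pull-backs from the notation when no confusion can arise.

\begin{Defn}[\cite{Ka}]
A {\it roof of rank $r \ge 2$} is a Fano manifold $F$ of Picard number $2$
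whose extremal contractions $p: F \to C$ and $q: F \to C'$ are
$\PP^{r-1}$-bundles, and such that $-K_F = r\xi$ for a divisor $\xi$.
\end{Defn}

We set $V = p_*\cO_F(\xi)$ and $V' = q_*\cO_F(\xi)$.
Then $F = \PP(V) = \PP(V')$, $\det V = \omega_C^{-1}$ and
$\det V' = \omega_{C'}^{-1}$.
Let $d = \dim C = \dim C'$, let $h$ and $h'$ be the ample generators of the
Picard groups of $C$ and $C'$, and define integers $a$ and $b$ by
\[
-K_C = (r+1+a)h, \qquad -K_{C'} = (r+1+b)h'.
\]

\begin{Thm}[{\cite[Theorem~0.2]{Ka}, \cite[Theorems~A and B]{RZ}}]\label{list}
For a simple $K$-equivalence, $f$ and $g$ have the same exceptional divisor
$E$, and $E \to B$ is a smooth family of roofs of a fixed type, with
$\xi = -E \vert_F$.
Up to exchanging $p$ and $q$, every roof appears in the following table.
\end{Thm}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
type & $F$ & rank & $d$ & $(a,b)$ \\ \hline
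$A_{r-1} \times A_{r-1}$ & $\PP^{r-1} \times \PP^{r-1}$ & $r \ge 2$ & $r-1$
& $(-1,-1)$ \\
$A^M_r$ & $\mathrm{Fl}(1,r;r+1)$ & $r \ge 2$ & $r$ & $(0,0)$ \\
$A^G_{2r-2}$ & $\mathrm{Fl}(r-1,r;2r-1)$ & $r \ge 3$ & $r(r-1)$
& $(r-2,r-2)$ \\
$C_{3r/2-1}$ & $\mathrm{IFl}(r-1,r;3r-2)$ & $r$ even & $\frac 32 r(r-1)$
& $(r-1,r-2)$ \\
$D_r$ & $\mathrm{OGr}(r-1,2r)$ & $r \ge 4$ & $\frac 12 r(r-1)$
& $(r-3,r-3)$ \\
$F_4$ & $F_4/P_{2,3}$ & $3$ & $20$ & $(1,3)$ \\
$G_2$ & $G_2/P_{1,2}$ & $2$ & $5$ & $(2,0)$ \\
$G_2^{\dagger}$ & see below & $3$ & $5$ & $(1,1)$
\end{tabular}
\end{center}

The last column is read off from the well-known indices of the homogeneous
spaces $C$ and $C'$.

\begin{Expl}\label{octonion}
The roof of type $D_4$ is the variety $\tilde F$ of pairs $([x],[y])$ of null
complex octonions with $xy = 0$; both bases are $6$-dimensional quadrics.
The roof of type $G_2^{\dagger}$ is the smooth complete intersection in
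$\tilde F$ defined by $\mathrm{Re}\,x = \mathrm{Re}\,y = 0$; both bases are
$5$-dimensional quadrics (\cite{Ka}, \cite{X}).
It is the only roof which is not homogeneous.
\end{Expl}

We put $L_x = q(p^{-1}(x))$ for $x \in C$.

\begin{Lem}\label{roof}
Every roof has the following properties.

(1) $h$ and $h'$ are very ample, $(p,q): F \to C \times C'$ is a closed
embedding, and $\xi = h + h'$.
In particular, $L_x \cong \PP^{r-1}$ is a linear space with respect to $h'$,
and similarly for the fibers of $q$.

(2) A connected semisimple group $G$ acts compatibly on $F$, $C$ and $C'$.
The actions on $C$ and $C'$ are transitive with maximal parabolic stabilizers.

(3) If $z \in C' \setminus L_x$, then there is a vector field on $C'$ which
vanishes along $L_x$ but not at $z$.

(4) $H^1(F, \cO_F(j\xi)) = H^1(F, T_F(j\xi)) = 0$ for all $j \ge 0$.
\end{Lem}

\begin{proof}
(1) and (2) are clear from the descriptions.
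For type $G_2^{\dagger}$, we take for $G$ the automorphism group of the
octonions.

(3) Assume that $F$ is homogeneous, and let $U$ be the unipotent radical of the
stabilizer of $x$.
It acts trivially on $L_x$.
The $U$-fixed vectors of the irreducible representation $H^0(C', h')^*$ form an
irreducible representation of the Levi quotient.
Hence they are exactly the vectors lying over the linear space $L_x$, and the
Lie algebra of $U$ contains the required vector field.
For type $G_2^{\dagger}$, we use the same argument for the stabilizer of the
plane $L_x$ in $\mathrm{SO}(7)$.

(4) The first vanishing is Kodaira's.
If $F$ is homogeneous, the second is well known (cf.~\cite{Bro}):
the total space of the cotangent bundle has trivial canonical bundle and is
projective and generically finite over an affine variety, so that the pull-back
of $\cO_F(j\xi)$ has no higher cohomology, and $H^1(T_F(j\xi))$ is a direct
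summand of its $H^1$.

For type $G_2^{\dagger}$, we use the exact sequence
\[
0 \to T_F \to T_{\tilde F} \vert_F \to \cO_F(h) \oplus \cO_F(h') \to 0.
\]
Since $-K_{\tilde F} = 4\xi$, the Akizuki--Nakano theorem gives
$H^i(T_{\tilde F}(j\xi - D)) = 0$ for $i \ge 2$ and $D = h, h', h+h'$.
We also have $H^1(T_{\tilde F}(j\xi)) = 0$, hence
$H^1(T_{\tilde F} \vert_F(j\xi)) = 0$ by the Koszul complex.
It remains to prove that
\[
H^0(T_{\tilde F} \vert_F(j\xi)) \to
H^0(\cO_F(j\xi + h)) \oplus H^0(\cO_F(j\xi + h'))
\]
is surjective.
For $j = 0$, this holds because the pair of hyperplanes defining $F$ has an
open orbit in $\PP^7 \times \PP^7$ under $\mathrm{Spin}(8)$.
For $j > 0$, it is then enough that
$H^0(\cO_F(j\xi)) \otimes H^0(\cO_F(h)) \to H^0(\cO_F(j\xi + h))$ is
surjective, and similarly for $h'$.
The corresponding map on $\tilde F$ is surjective because its target is an
irreducible representation.
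The restriction of sections from $\tilde F$ to $F$ is surjective by the Koszul
complex and the Kodaira vanishing theorem.
\end{proof}


\section{From simple flops to local models}

We use the criterion of Bondal, Orlov and Bridgeland:

\begin{Thm}[\cite{BO}, {\cite[Theorems~5.1 and 5.4]{B1}}]\label{criterion}
An integral functor $\Phi: D(X) \to D(Y)$ between smooth projective varieties
is fully faithful if and only if $\Hom(\Phi(\cO_x), \Phi(\cO_x)) = \CC$ for all
$x$, and $\Hom^i(\Phi(\cO_x), \Phi(\cO_{x'})) = 0$ unless $x = x'$ and
$0 \le i \le \dim X$.
It is an equivalence if, in addition,
$\Phi(\cO_x) \otimes \omega_Y \cong \Phi(\cO_x)$ for all $x$.
\end{Thm}

\begin{Defn}
Given a roof $F$, we set
\[
X_0^{\circ} = \Spec_C \Sym V, \quad Y_0^{\circ} = \Spec_{C'} \Sym V', \quad
Z_0^{\circ} = \Spec_F \Sym \cO_F(\xi),
\]
and $W_0^{\circ} = \Spec \bigoplus_{k \ge 0} H^0(F, k\xi)$.
By adding a copy of $F$ at infinity, we obtain projective varieties $X_0$,
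$Y_0$, $Z_0$ and $W_0$.
The simple flop $X_0 \to W_0 \leftarrow Y_0$ is called the {\it local model}.
Its centers are the zero sections $C$ and $C'$.
We grade the above algebras by giving $V$, $V'$ and $\cO_F(\xi)$
{\it weight} $1$.
\end{Defn}

\begin{Lem}\label{product}
We have $X_0^{\circ} \times_{W_0^{\circ}} Y_0^{\circ} =
\Spec_{C \times C'} \cK$, where
\[
\cK = \cO_{C \times C'} \oplus \bigoplus_{k \ge 1} \cO_F(k\xi).
\]
\end{Lem}

\begin{proof}
Let $H = H^0(F, \xi)$.
By Lemma~\ref{roof}~(1), $\xi$ is very ample, and $V$ and $V'$ are quotients of
the trivial bundle with fiber $H$.
The graded algebra $\cK$ of the fiber product is generated over
$\cK_0 = \cO_{C \times C'}$ by $\cK_1$, which is the push-out of
$V \leftarrow H \otimes \cO_{C \times C'} \to V'$.
Hence $\PP(\cK_1)$ is the scheme theoretic intersection of $\PP(V)$ and
$\PP(V')$ in $C \times C' \times \PP(H)$, that is,
$\PP(\cK_1) = F \times_{\PP(H)} F = F$.
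Since $F \to C \times C'$ is a closed embedding, $\cK_1$ is locally generated
by one element, and $\cK_1 \cong \cO_F(\xi)$.
For $k \ge 1$, the sheaf $\cK_k$ is a quotient of $\Sym^k \cK_1 = \cO_F(k\xi)$,
and it maps onto $\cO_F(k\xi)$ by restriction to $Z_0^{\circ}$.
\end{proof}

Thus $X_0 \times_{W_0} Y_0$ is the reduced union of $Z_0$ and $C \times C'$
along $F$, and the ideal of $Z_0$ in it is the ideal $I_F$ of $F$ in
$C \times C'$.
The closed subschemes of the fiber product which contain $Z_0$ therefore
correspond to the closed subschemes $\Omega$ such that
$F \subset \Omega \subset C \times C'$.
We denote them by $\Gamma(\Omega)$.
Their algebras are automatically graded:
\begin{equation}\label{algebra}
\cK(\Omega) = \cO_{\Omega} \oplus \bigoplus_{k \ge 1} \cO_F(k\xi).
\end{equation}

The next lemma is proved by the method of Grauert \cite{G}.

\begin{Lem}\label{formal}
Let $X \to W \leftarrow Y$ be a simple flop, $e = \dim B$, $F$ a fiber of
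$E \to B$, and $w \in W$ its image.
After base change to the completed local ring at $w$, the flop is isomorphic to
the corresponding base change of
$X_0 \times \Aff^e \to W_0 \times \Aff^e \leftarrow Y_0 \times \Aff^e$.
\end{Lem}

\begin{proof}
Let $I$ be the ideal of $F$ in $Z$, and $\hat Z$ the formal completion along
$F$.
The exact sequence $0 \to \cO_F(\xi) \to I/I^2 \to \cO_F^e \to 0$ splits by
Lemma~\ref{roof}~(4).
Hence each $I^k/I^{k+1}$ is a sum of sheaves $\cO_F(j\xi)$ with $j \ge 0$, and
\[
H^1(T_F \otimes I^k/I^{k+1}) = H^1(I^k/I^{k+1}) = 0.
\]
By the first vanishing, the identity of $F$ extends order by order to a
retraction $\rho: \hat Z \to F$.
By the second, we have $\rho^*\cO_F(\xi) \cong \cO_{\hat Z}(-E)$, and a basis of
the summand $\cO_F^e$ lifts to functions $t_1, \dots, t_e$ on $\hat Z$.

These data, with the inclusion $\cO_{\hat Z}(-E) \subset \cO_{\hat Z}$, define
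a morphism $\hat Z \to Z_0^{\circ} \times \Aff^e$.
It is the identity on $F$ and an isomorphism on the conormal bundles, hence an
isomorphism of the completions along $F$.
It takes $E$ to $F \times \Aff^e$.
By the theorem on formal functions, the structure sheaves of the completions of
$X$, $Y$ and $W$ along the images of $F$ are the direct images of
$\cO_{\hat Z}$.
We obtain compatible isomorphisms of these completions, and they are algebraic
by Grothendieck's existence theorem.
\end{proof}

It follows that $X \times_W Y$ is the reduced union of $Z$ and
$S \times_B S'$ along $E$.
Its closed subschemes containing $Z$ correspond as before to the closed
subschemes $\Omega$ such that $E \subset \Omega \subset S \times_B S'$.

\begin{Prop}\label{reduction}
Let $X \to W \leftarrow Y$ be a simple flop.

(1) Let $\Gamma \subset X \times Y$ be a closed subscheme supported in
$X \times_W Y$ such that $\Phi^{\Gamma}$ is an equivalence.
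Then $Z \subset \Gamma \subset X \times_W Y$ as schemes.
If $\Omega \subset S \times_B S'$ corresponds to $\Gamma$, then
$\Phi^{\Gamma(\Omega_s)}: D(X_0) \to D(Y_0)$ is fully faithful for a general
point $s \in B$.

(2) If $\Phi^{X_0 \times_{W_0} Y_0}$ is fully faithful, then
$\Phi^{X \times_W Y}$ is an equivalence.
\end{Prop}

\begin{proof}
(1) For $x \notin S$, the object $\Phi^{\Gamma}(\cO_x)$ is supported at one
point, has only scalar endomorphisms, and has no negative self-extensions.
Hence it is a shift of the sheaf of that point (\cite[Lemma~4.5]{Hu}).
The finite morphism $\Gamma \to X$ over $X \setminus S$ is thus flat of degree
$1$.
So $\Gamma$ coincides with the graph there, and $Z \subset \Gamma$.

The inverse of $\Phi^{\Gamma}$ has a kernel with the same support as
$\cO_{\Gamma}$.
The convolution with this kernel takes $\cO_{\Gamma}$ to the sheaf of the
diagonal, and commutes with restrictions over open subsets $U \subset W$.
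By comparing endomorphisms, we obtain isomorphisms
$H^0(\Gamma_U, \cO) \cong H^0(X_U, \cO)$ which are compatible with
restrictions.
Hence a function on $\Gamma_U$ is zero if it vanishes over a dense open subset
of $U$.
This applies to $u \otimes 1 - 1 \otimes u$ for $u \in H^0(U, \cO_W)$, and
$\Gamma \subset X \times_W Y$.

Let $s \in B$ be a point over which $\Omega$ is flat.
We use the isomorphism of Lemma~\ref{formal} at $s$.
The sheaf $\cO_{\Gamma}$ is an extension of $\cO_Z$ by the kernel of
$\cO_{\Omega} \to \cO_E$.
Hence $t_1, \dots, t_e$ is a regular sequence on it, and the quotient is
$\cO_{\Gamma(\Omega_s)}$.
Let $\Phi_0 = \Phi^{\Gamma(\Omega_s)}$.
For $x \in C$, the object $\Phi^{\Gamma}(\cO_x)$ is then the direct image of
$\Phi_0(\cO_x)$ by $Y_0 \times \{0\} \to Y_0 \times \Aff^e$.
Therefore
\begin{equation}\label{slice}
\Hom^*(\Phi^{\Gamma}(\cO_x), \Phi^{\Gamma}(\cO_{x'})) \cong
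\Hom^*(\Phi_0(\cO_x), \Phi_0(\cO_{x'})) \otimes \textstyle\bigwedge^* \CC^e
\end{equation}
for $x, x' \in C$, where $\CC^e$ has degree $1$.
The conditions of Theorem~\ref{criterion} are trivially satisfied at the points
outside $C$, so $\Phi_0$ is fully faithful.

(2) For $\Gamma = X \times_W Y$, the formula (\ref{slice}) holds at every
$s \in B$.
Points over different points of $W$ have images with disjoint supports.
Moreover, $\omega_Y$ is trivial on the completion along each fiber over $W$,
because $\omega_{Y_0^{\circ}}$ is trivial.
We conclude by Theorem~\ref{criterion}.
\end{proof}


\section{From $D$-equivalence to the fiber product}

In this section we consider a local model and a closed subscheme $\Omega$ with
$F \subset \Omega \subset C \times C'$.
We put $J = I_F/I_{\Omega}$, $\Phi = \Phi^{\Gamma(\Omega)}$, and
$P_x = \Phi(\cO_x)$ for $x \in C$.
For an object on $C \times C'$, the symbol $\vert_x$ denotes its derived
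restriction to $\{x\} \times C'$.

The objects $P_x$ are the members of the family
$\cP = \cK(\Omega) \otimes^L_{\Sym V} \cO_C$.
We regard $\cP$ as a complex of graded $\Sym V'$-modules on $C \times C'$, and
denote its part of weight $k$ by $\cP_k$.
By (\ref{algebra}) and the Koszul resolution of $\cO_C$, we have
\begin{equation}\label{Pk}
\cP_k = \Bigl[ \textstyle\bigwedge^k V \otimes \cO_{\Omega} \to
\bigwedge^{k-1} V \otimes \cO_F(\xi) \to \dots \to \cO_F(k\xi) \Bigr]
\end{equation}
in degrees $-k, \dots, 0$.
If $\cO_{\Omega}$ is replaced by $\cO_F$, this complex is quasi-isomorphic to
$\bigwedge^k T_{F/C}^*(k\xi)[k]$ by the relative Euler sequence.
Since $T_{F/C}$ has rank $r-1$, we obtain
\begin{equation}\label{ends}
\cP_0 = \cO_{\Omega}, \qquad \cP_r \cong \det V \otimes J[r], \qquad
\cP_k = 0 \ \text{ unless } 0 \le k \le r.
\end{equation}

Any graded $\Sym V'$-module $N$ has a functorial Koszul resolution by the
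modules $\Sym V' \otimes \bigwedge^j V' \otimes N$.
Hence the part of weight $m$ of $\RHom_{Y_0}(P_x, P_{x'})$ is an iterated
extension of the complexes
\begin{equation}\label{pieces}
\RHom_{C'}\bigl(\textstyle\bigwedge^j V' \otimes \cP_k \vert_x,\
\cP_{j+k+m} \vert_{x'}\bigr)[-j], \qquad j, k \ge 0.
\end{equation}
The same holds in families, when $x$ varies over $C$.

\begin{Lem}\label{positive}
If $\Phi$ is fully faithful, then $\RHom_{Y_0}(P_x, P_{x'})$ has no part of
positive weight for any $x, x' \in C$.
\end{Lem}

\begin{proof}
Since the kernel is graded, the isomorphism
$\Hom^*(\cO_x, \cO_{x'}) \to \Hom^*(P_x, P_{x'})$ preserves the weights.
The source is $0$ if $x \ne x'$.
Otherwise it is the exterior algebra on $T_{C,x} \oplus V_x^*$, whose summands
have weights $0$ and $-1$.
\end{proof}

\begin{Thm}\label{unique}
If $\Phi^{\Gamma(\Omega)}$ is fully faithful, then $\Omega = C \times C'$.
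\end{Thm}

\begin{proof}
Suppose that $\Omega \ne C \times C'$.
Then $F \ne C \times C'$, so $a, b \ge 0$ by Theorem~\ref{list}.
By (\ref{ends}), (\ref{pieces}) and Lemma~\ref{positive} for the weight $r$,
\begin{equation}\label{orth}
\RHom_{C'}(\cO_{\Omega} \vert_x, J \vert_{x'}) = 0 \quad
\text{for all } x, x' \in C.
\end{equation}

{\it Step 1.} We claim that $\Omega$ is invariant under the diagonal action of
$G$.

By (\ref{orth}) for $x = x'$, the derived direct image of
$R\mathcal{H}om(\cO_{\Omega}, J)$ on $C$ is zero.
In particular, $\Ext^1(\cO_{\Omega}, J) = 0$.
The map $\Hom(\cO_{C \times C'}, J) \to \Hom(I_{\Omega}, J)$ is zero because
$I_{\Omega}J = 0$.
Hence $\Hom(I_{\Omega}, J) = 0$.
An element $\theta$ of the Lie algebra of $G$ preserves $I_F$, so it defines an
$\cO$-linear map $I_{\Omega} \to I_F/I_{\Omega} = J$ by
$u \mapsto \theta(u)$.
This map is zero, and the claim follows since $G$ is connected.

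{\it Step 2.} We translate the orthogonality into the absence of sections.

If $\Omega \ne F$, we set $\cB = J$.
If $\Omega = F$, we set $\cB = \cO_F(-h')$.
In the latter case, $\cP_r = 0$ and
$\cP_{r-1} \vert_{x'} \cong \cO_{L_{x'}}(-1)[r-1]$, and we apply
Lemma~\ref{positive} for the weight $r-1$.
Thus in both cases
\begin{equation}\label{orth2}
\RHom_{C'}(\cO_{\Omega} \vert_x, \cB \vert_{x'}) = 0 \quad
\text{for all } x, x' \in C.
\end{equation}
The sheaf $\cB$ is not zero, and it is flat over $C'$ by Step~1 and the
transitivity of the action on $C'$.

Let $\pi_1, \pi_2: C \times C' \times C \to C \times C'$ and
$\pi: C \times C' \times C \to C \times C$ send $(x,z,x')$ to $(x,z)$, $(x',z)$
and $(x,x')$, respectively.
Then (\ref{orth2}) says that
\[
R\pi_*R\mathcal{H}om(\pi_1^*\cO_{\Omega}, \pi_2^*\cB) = 0.
\]
By the flatness, the cohomology sheaves of the inner complex are
$\pi_1^*\mathcal{E}xt^i(\cO_{\Omega}, \cO) \otimes \pi_2^*\cB$.
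They vanish for $i < c$, where $c > 0$ is the codimension of $\Omega$.
Hence the sheaf for $i = c$ has zero direct image by $\pi$.

Let $A$ be an irreducible component of $\Omega$ of codimension $c$ with the
reduced structure, and put $N_A = \mathcal{E}xt^c(\cO_A, \cO)$.
It is a subsheaf of $\mathcal{E}xt^c(\cO_{\Omega}, \cO)$.
Using the flatness again, we obtain
\begin{equation}\label{nosection}
\pi_*(\pi_1^*N_A \otimes \pi_2^*\cB) = 0.
\end{equation}
We shall contradict (\ref{nosection}) by constructing a section.

{\it Step 3.} Assume that $\Supp \Omega = F$.

Then $A = F$, and the adjunction formula gives
\begin{equation}\label{adjunction}
N_F = \cO_F((a+1)h + (b+1)h').
\end{equation}
Thus $N_F(-h')$ is generated by global sections.

Since the $L_x$ are linear spaces, $I_F(h')$ is a quotient of the pull-back of
a vector bundle on $C$, namely of the kernel of
$H^0(C', h') \otimes \cO_C \to p_*\cO_F(h')$.
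Hence $\cB(kh + h')$ has a non-zero section for large $k$, for either
definition of $\cB$.
Its pull-back to $\pi_1^{-1}(F)$ is not zero because $q$ is faithfully flat.
By multiplying it with a suitable section of $N_F(-h')$, we obtain a non-zero
section of $\pi_1^*N_F \otimes \pi_2^*(\cB(kh))$.
This contradicts (\ref{nosection}).

{\it Step 4.} Assume that there is a point $(x',z) \in \Omega \setminus F$.

By Lemma~\ref{roof}~(3), there is a vector field $\theta$ on $C'$ which
vanishes along $L_{x'}$ and satisfies $\theta(z) \ne 0$.
The smooth locus $A^{\circ}$ of $A$ is $G$-invariant, hence smooth and
surjective over both $C$ and $C'$.
We denote its fiber over $x \in C$ by $A^{\circ}_x \subset C'$.

We claim that there is a point $(x,z) \in A^{\circ}$ such that $\theta(z)$ is
not tangent to $A^{\circ}_x$.
Indeed, the subspaces
\[
\Delta_y = \bigcap_{(x,y) \in A^{\circ}} T_{A^{\circ}_x, y}
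\subsetneq T_{C',y}, \qquad y \in C',
\]
form a $G$-invariant distribution $\Delta$ on $C'$.
Its local sections are exactly the vector fields tangent to all the
$A^{\circ}_x$, so it is closed under the bracket.
It thus corresponds to a proper Lie subalgebra which contains the Lie algebra
of the stabilizer of $z$.
The latter is maximal by Lemma~\ref{roof}~(2).
Hence $\Delta = 0$, and the claim follows.

We choose global vector fields $\theta_2, \dots, \theta_c$ on $C'$ whose values
at $z$, together with $\theta(z)$, span the normal space of $A$ at $(x,z)$.
We translate $\theta$ by a local section of the orbit map $G \to C$ which is
defined on a neighborhood $U$ of $x'$ and sends $x'$ to the identity.
This gives a section $\Theta$ of $I_F \otimes T_{C'}$ on $U \times C'$ whose
restriction over $x'$ is $\theta$.

There is a natural homomorphism $\bigwedge^c T_{C \times C'} \to N_A$ which is
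the projection to the determinant of the normal bundle on $A^{\circ}$.
In fact, we have $N_A = \omega_A \otimes \omega_{C \times C'}^{-1}$, and a form
of degree $\dim A$ defines a section of $\omega_A$ by the pull-back to a
resolution of $A$ and the trace map.
Therefore $\Theta \wedge \theta_2 \wedge \dots \wedge \theta_c$ defines a
section of $\pi_1^*N_A \otimes \pi_2^*I_F$, hence of
$\pi_1^*N_A \otimes \pi_2^*J$, on $C \times C' \times U$.
Its value at $(x,z,x')$ is not zero, since $J = \cO_{\Omega}$ near $(x',z)$.
This contradicts (\ref{nosection}), and the proof is complete.
\end{proof}


\section{Fiber products of simple flops}

We now take $\Omega = C \times C'$.
Then (\ref{orth}) always holds, and the obstruction appears in the next weight.
We fix a point $x' \in C$, and put
\[
L = L_{x'}, \qquad T = q^{-1}(L), \qquad M = \cO_F(ah + bh').
\]
The variety $T$ is smooth of dimension $2r-2$.

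\begin{Prop}\label{chern}
If $\Phi^{X_0 \times_{W_0} Y_0}$ is fully faithful, then
\begin{equation}\label{equality}
c_1(Rp_*M) = c_1(Rp_*(M \vert_T)).
\end{equation}
\end{Prop}

\begin{proof}
Let $I_L$ be the ideal of $L$ in $C'$, and $\pi_C: C \times C' \to C$ the
projection.
By (\ref{Pk}) and (\ref{ends}), we have
\[
\cP_0 = \cO_{C \times C'}, \qquad
\cP_1 = [V \otimes \cO_{C \times C'} \to \cO_F(\xi)], \qquad
\cP_r \vert_{x'} \cong I_L[r].
\]
As $x$ varies, the parts of weight $r-1$ of $\RHom(P_x, P_{x'})$ are the
derived fibers of an object of $D(C)$, which is zero by Lemma~\ref{positive}.
The only terms of (\ref{pieces}) which contribute to it are those for
$(j,k) = (0,0)$, $(1,0)$ and $(0,1)$.
The first two involve only $\cP_0$ in the first argument, so they are complexes
of trivial bundles on $C$.
Hence the first Chern class of $R\pi_{C*}R\mathcal{H}om(\cP_1, I_L)$ is zero.

Since $C'$ and $L$ are Fano manifolds, we have $R\Gamma(C', I_L) = 0$, and the
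term $V \otimes \cO_{C \times C'}$ of $\cP_1$ makes no contribution.
By the Grothendieck duality for $F \subset C \times C'$, the formula
(\ref{adjunction}) and the flatness of $q$, the remaining term is, up to a
shift,
\[
R\pi_{C*}R\mathcal{H}om(\cO_F(\xi), I_L) \cong
Rp_*(N_F(-\xi) \otimes q^*I_L) = Rp_*(M \otimes I_T),
\]
where $I_T$ is the ideal of $T$ in $F$.
The assertion follows.
\end{proof}

If $b \ge 0$, then $Rp_*M = \Sym^b V \otimes \cO_C((a-b)h)$, because
$M = \cO_F(b\xi + (a-b)h)$.
Since $c_1(V) = (r+1+a)h$, the left hand side of (\ref{equality}) is
$\delta h$, where
\begin{equation}\label{delta}
\delta = \binom{b+r-1}{r-1} \left( a + \frac{b(a+1)}{r} \right).
\end{equation}

\begin{Expl}
For the Abuaf flop with $C = \PP^3$, we have $r = 2$, $(a,b) = (1,0)$ and
$\delta = 1$.
The surface $T$ is mapped birationally onto a plane, so that (\ref{equality})
holds.
\end{Expl}

\begin{Thm}\label{main'}
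Let $X \to W \leftarrow Y$ be a simple flop, and let $\Gamma$ be a closed
subscheme of $X \times Y$ whose support is contained in $X \times_W Y$.
Then $\Phi^{\Gamma}$ is an equivalence if and only if $\Gamma = X \times_W Y$
and the flop is of type $A_{r-1} \times A_{r-1}$, $A^M_r$ or $C_2$.
\end{Thm}

\begin{proof}
The fiber product gives an equivalence for the local models of these three
types by \cite{BO}, by \cite[Corollary~5.7]{K1} and \cite[Theorem~3.1]{N1}, and
by \cite{H1}, respectively.
A statement on $X_0^{\circ}$ extends to $X_0$ by Theorem~\ref{criterion}, and
the direction of the functor is irrelevant (\cite[Remark~7.7]{Hu}).
The sufficiency now follows from Proposition~\ref{reduction}~(2).

Conversely, assume that $\Phi^{\Gamma}$ is an equivalence.
Let $\Omega \subset S \times_B S'$ be the subscheme of
Proposition~\ref{reduction}~(1).
By Theorem~\ref{unique}, it contains the general fiber over $B$.
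Since $S \times_B S'$ is reduced and irreducible, we have
$\Omega = S \times_B S'$, that is, $\Gamma = X \times_W Y$.
Moreover, $\Phi^{X_0 \times_{W_0} Y_0}$ is fully faithful, so that
(\ref{equality}) holds.

Suppose that the flop is of none of the three types.
By Theorem~\ref{list}, we have $a, b \ge 0$ and $(a,b) \ne (0,0)$, hence
$\delta > 0$.
The table also shows that either $d \ge 2r$, or the type is $G_2^{\dagger}$ or
$D_4$.

If $d \ge 2r$, then $p(T)$ has codimension at least $2$ in $C$.
The right hand side of (\ref{equality}) is then zero, a contradiction.

For type $G_2^{\dagger}$, we have $\delta = 5$.
Since $\dim T = 4 = d-1$, the right hand side of (\ref{equality}) is the class
$p_*[T] = \mu h$, where $2\mu = (h^4 \cdot T)$.
Now $T$ is the projectivization of $Q = V'(-h') \vert_L$ on $L \cong \PP^2$,
with tautological class $h$.
The bundle $Q$ is generated by global sections by Lemma~\ref{roof}~(1), and
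$c_1(Q) = 5 - 3 = 2$.
Hence $2\mu = c_1(Q)^2 - c_2(Q) \le 4$, a contradiction.

For type $D_4$, we have $\delta = 6$.
We identify $C$ and $C'$ with the two families of maximal isotropic subspaces
$\Lambda_x$ and $\Lambda'_z$ of $\CC^8$, so that $F$ is defined by
$\dim (\Lambda_x \cap \Lambda'_z) = 3$.
For $x \ne x'$, the spaces $L_x$ and $L$ meet if and only if
$\dim (\Lambda_x \cap \Lambda_{x'}) = 2$.
In this case $L_x \cap L$ is the line formed by those $\Lambda'_z$ which
contain $\Lambda_x \cap \Lambda_{x'}$.
Thus $p(T)$ is the Schubert divisor, of class $h$, and the general fiber of
$T \to p(T)$ is a line on which $M$ has degree $1$.
The right hand side of (\ref{equality}) is therefore
$\chi(\PP^1, \cO(1))\,h = 2h$, a contradiction.
\end{proof}

\begin{Cor}\label{dim'}
The functor $\Phi^{X \times_W Y}$ is an equivalence for every simple flop of
dimension at most $6$.
For every $n \ge 7$, there is a simple flop of dimension $n$ with
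$D(X) \cong D(Y)$ such that $\Phi^{\Gamma}$ is not an equivalence for any
closed subscheme $\Gamma$ supported in $X \times_W Y$.
\end{Cor}

\begin{proof}
We have $\dim X = d + r + \dim B$, and $d + r \ge 7$ for all the types excluded
by Theorem~\ref{main'}.
For the second assertion, we take the product of the local model of type $G_2$
with $\PP^{n-7}$.
Its two sides are $D$-equivalent by \cite{U} and \cite[Theorem~D]{RZ}.
\end{proof}

\begin{Rem}
The proof uses the assumption that the kernel is a quotient of
$\cO_{X \times Y}$, through the description (\ref{algebra}).
We do not know whether the simple flops of the remaining types admit an
equivalence whose kernel is some other coherent sheaf.
\end{Rem}


\end{document}
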